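# Roughness exponent below one for anharmonic elastic strings at the depinning threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study driven lattice strings in $1+1$ dimensions whose elastic energy stiffens with extension, for example through an arbitrarily small quartic term. For bounded random pinning forces, we prove that the height range of the critical string in a sample of length $L$ lies between $L^c$ and $CL^{\zeta_+}$, with $c>0$ and $\zeta_+<1$. We also prove that a tilt strictly lowers the threshold. For Gaussian pinning forces, we prove that the mean square extension stays bounded and that the height range is $o(L)$. No mapping to directed percolation is used.

---

Flux lines, magnetic domain walls and imbibition fronts are held back by a random medium until the driving force reaches a threshold. The shape of the last pinned configuration is described by the roughness exponent $\zeta$. Its large-scale slopes vanish when $\zeta<1$. In this paper, we prove this inequality for a class of anharmonic strings.

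Rosso and Krauth [1] found numerically that a quartic term in the elastic energy turns the unphysical harmonic value $\zeta>1$ into $\zeta\simeq0.63$. Later simulations gave $0.635\pm0.005$ [2]. The effect was traced to a Kardar–Parisi–Zhang (KPZ) nonlinearity, by renormalization [3] and by simulations of tilted strings [4]. Mukerjee, Bonachela, Muñoz and Wiese [5] found an exact mapping onto the directed percolation automaton of Tang and Leschhorn [6]. It requires pinning forces $\pm1$ and, for a purely quartic energy, a coefficient in $(1/7,1/2)$. For critical oriented bond percolation, Duminil-Copin, Tassion and Teixeira [7] proved that clusters of length $n$ have width at most $n^{1-\varepsilon}$.

To our knowledge, no such bound was known for weak anharmonicity or continuous disorder. The argument of [7] joins paths that cross. Two pinned strings that cross can be joined into a hill, but in general not into a valley.

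Specifically, we consider integer heights $h_x$, slopes $\Delta_x=h_{x+1}-h_x$, and independent, identically distributed pinning forces $g(x,y)$. With $\sigma=E_{\rm el}'$, the string is *pinned at $x$* under the driving force $f$ if

$$g(x,h_x)\ge f+\sigma(\Delta_x)-\sigma(\Delta_{x-1}).\tag{1}$$

Otherwise $h_x$ advances by one. This is Leschhorn's automaton [8] with nonlinear elasticity, a lattice form of the equation of motion proposed in [1]. We assume that $\sigma$ is odd and that the gaps

$$\gamma_k=\sigma(k+1)-\sigma(k),\qquad k\ge0,$$

are positive, nondecreasing and unbounded. This covers every nonharmonic polynomial $a_1\Delta^2+a_2\Delta^4+\dots$ with nonnegative coefficients, and $|\Delta|^p$ for every $p>2$.

A *sample* has $L$ columns and $M$ rows, with periodic disorder and $\sqrt L\le M\le L^2$. Its threshold $f_L$ is the largest force at which some string with $h_{x+L}=h_x$ is pinned everywhere. Any such string at $f=f_L$ is *critical*. Its range is $D=\max h-\min h$, and the mean square elongation $W^2(L)$ of [1] is at most $\mathbb E D^2$. Constants $c,C>0$ depend only on $\sigma$ and the law of $g$.

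**Theorem 1.** *Let $g$ have a density that lies between two positive constants on $[g_-,g_+]$ and vanishes elsewhere. Assume $g_+-g_->\sigma(1)$, since otherwise critical strings are flat. There are constants $\zeta_+<1$ and $f_c$ with the following properties.*

*(a) For large $L$, with probability at least $1-L^{-2}$, every critical string satisfies*

$$L^c\le D\le CL^{\zeta_+},\qquad |h_x-h_{x'}|\le C|x-x'|^{\zeta_+}\log L\quad\text{for all }x,x'.$$

*In particular, $W^2(L)\le CL^{2\zeta_+}$.*

*(b) $f_L\to f_c$ in probability. For fixed $0<s\le1$ and helical boundary conditions $h_{x+L}=h_x+\lfloor sL\rfloor$, the threshold is at most $f_c-cs^C$ with probability tending to one.*

**Theorem 2.** *Let $g$ be standard Gaussian, and let $\gamma_k\ge ck$, as for any quartic term. With probability tending to one, every critical string satisfies $L^{-1}\sum_x\Delta_x^2\le C$. Moreover, $D/L\to0$ in probability, uniformly over critical strings.*

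The proofs follow the largest rise that a pinned string can achieve over a length $n$. If this rise is nearly proportional to $n$ between two scales, there are long straight pinned arms. We join these arms into valleys, and the valleys pin the sample even at a larger force. At threshold, the rise must therefore lose a fixed factor at every scale.

As a first step, we define the rise. Unless a sample is mentioned, we work in the infinite plane. A *segment* on $[p,q]$ is an integer function pinned at all $p<x<q$. It is a *$K$-segment* if all its slopes lie in $[-K,K]$. The model is invariant in law under translations and under $x\to-x$.

Lowering $f$, or lowering the neighbors of a site, preserves (1). The minimum of two segments on the same interval is therefore a segment, which is the static form of the no-passing property [9]. More generally, call an endpoint *covered* if it lies on or above an interior point of another segment. The lower envelope of overlapping segments is pinned at every column without uncovered endpoints.

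Fix $K\ge1$. Let $Y_n$ be the largest final height of a $K$-segment that lives on a subinterval of $[0,n]$ and starts at height $\le0$. Put $\mu_n=\mathbb EY_n$. Then $K\le Y_n\le Kn$, and $Y_n$ depends only on the sites with $0<x<n$ and $|y|\le Kn$.

Set $S_0=0$, and let $S_i-S_{i-1}$ be $Y_n$ evaluated with the origin moved to $((i-1)n,S_{i-1})$. These increments are independent copies of $Y_n$. By induction, every $K$-segment in $x\ge0$ that starts at height $\le0$ obeys

$$h_x\le S_i\qquad\text{for }x\le in.\tag{2}$$

We call this construction a *chain*. It also works in a sample when $in\le L$ and $2Kn<M$.

At the first column where such a segment reaches a height $z>0$, all of them are below $z+K$, and the later columns are unexplored. Hence

$$\mathbb P(Y_n\ge z+K+z')\le\mathbb P(Y_n\ge z)\,\mathbb P(Y_n\ge z').$$

Taking $z=2\mu_n$ gives $\mathbb P(Y_n\ge3j\mu_n)\le2^{-j}$ for integers $j\ge0$. Summing this tail gives $\mathbb E\,e^{Y_n/6\mu_n}\le e^3$ and

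$$\mathbb EY_n^2\le54\mu_n^2,\qquad \mathbb P\big(S_i\ge6\mu_n(3i+t)\big)\le e^{-t}.\tag{3}$$

We next give a finite-size criterion for pinning. For integers $N\ge2$ and $w\ge1$, let $V(N,w)$ be the event that there is a *valley*: a segment on $[-N,N]$ with

$$|h|\le2w,\qquad h_{\pm N}\ge w,\qquad h_x\le0\ \text{ for }|x|\le1.$$

Its probability is continuous in $f$. Put $\delta_0=20^{-27}$. The following lemma adapts Lipschitz percolation [10] and its use for pinning in [11].

**Lemma 1.** *If $\mathbb P(V(N,w))\ge1-\delta_0$ at force $f$, with $N,w\le L^{1/4}$, then $f_L\ge f$ with probability at least $1-L^{-3}$ for large $L$.*

*Proof.* Choose columns $x_j$ around the sample, with spacings $N$ or $N+1$. Call $(j,i)$ *bad* if the translate of $V(N,w)$ to $(x_j,iw)$ fails. Let $k=\lfloor L^{1/5}\rfloor$. For $1\le i\le k$, each of the boxes involved meets at most 27 of them, itself included. So $U$ given sites are all bad with probability at most $\delta_0^{U/27}=20^{-U}$.

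Starting from the row $i=0$, allow steps up into a bad site, and diagonal steps $(j,i)\to(j\pm1,i-1)$ for $i\ge1$. A self-avoiding path stopped on reaching row $k$ has $U\ge k$ upward steps and at most $2U$ steps in all. Row $k$ is thus reached with probability at most $L\sum_{U\ge k}(9/20)^U\le L^{-3}$.

If it is not reached, let $i_j$ be one more than the highest row reached in column $j$. Then $(j,i_j)$ is not bad, and $|i_j-i_{j+1}|\le1$. Each endpoint of the valley at $(j,i_j)$ is covered by the center of a neighboring valley. The lower envelope of these valleys is a periodic pinned string. ∎

We now show that a nearly additive rise produces straight arms. This is a finite-scale version of the construction of parallelogram crossings from a positive edge speed [12].

**Lemma 2.** *Let $T\ge3$ and $k\ge10^6(T+5)$ be integers, and put $R=(T+5)k$ and $\eta=1/(200(T+5))$. Suppose that*

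$$\mu_{Rn}\ge(1-\eta)R\mu_n.\tag{4}$$

*Put $m=kn$ and $b=k\mu_n$. With probability at least $4/5$, there is a $K$-segment on $[-3m,Tm]$ with $|h_x-bx/m|\le b/2$.*

*Proof.* Let $z=\lceil R\mu_n-b/10\rceil$. Run the chain $S_i$ forward from $(0,0)$. Run a second chain $S_i^-$ backward and downward from $(Rn,z)$. It gives $h_x\ge z-S_i^-$ for $x\ge(R-i)n$, for every $K$-segment in $[0,Rn]$ that ends at height $\ge z$. By vertical translation invariance, its increments also have the law of $Y_n$.

By (3) and Kolmogorov's inequality, each chain stays within $b/20$ of $i\mu_n$ for all $i\le R$, except with probability $0.022$. By (2) and (4), $S_R-Y_{Rn}$ is nonnegative and has mean at most $\eta R\mu_n$. It therefore exceeds $b/20$ with probability at most $0.1$.

Outside these three events, $Y_{Rn}\ge z$. A segment that realizes $Y_{Rn}$ is squeezed between the two chains:

$$|h_x-bx/m|\le\mu_n+3b/20\le b/4.$$

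It starts at height $\le0$ and ends at height $\ge z$, so its domain contains $[m,(T+4)m]$. Translate it by $(-4m,-\lfloor4b\rfloor)$. ∎

To join two arms, we combine the classical conditioning on a lowest crossing with a local modification, in the spirit of [13]. Call a site *strong* if $g\ge f+\gamma_{K-1}$, and suppose that this has probability at least $\alpha>0$. At a strong site, the slope may increase by one within $[-K,K]$. Put $r=8K+8$.

**Lemma 3.** *In the setting of Lemma 2, let $k\ge r$. With probability at least $\alpha^r/4$, there is a segment on $[-Tm,Tm]$ inside the tube $\big|y-b|x|/m\big|\le4b$.*

*Proof.* We first round off a corner. Let $\phi:\mathbb Z\to\mathbb Z$ be $K$-Lipschitz. With $P(t)=t(t+1)/2$, set

$$A_j=\max_z\,[\phi_z-P(z-j)],\qquad \tilde\phi_x=\min_j\,[A_j+P(x-j)].$$

Then $\tilde\phi\ge\phi$ is $K$-Lipschitz and has second differences at most one. If $z$ attains the maximum in $A_j$, then $\tilde\phi_z=\phi_z$. Also $P(z-j)\le K|z-j|$, so $|z-j|\le2K+1$.

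Given a column $x_0$, there are thus contact points $p\in[x_0-4K-3,x_0-1]$ and $q\in[x_0+2,x_0+4K+4]$. Replace $\phi$ by $\tilde\phi$ on $[p,q]$. The result has second differences at most one on all of $[p,q]$, endpoints included. It exceeds $\phi$ by at most $Kr\le b$.

An *up arm* is a $K$-segment on $[-3m,Tm]$ within $b$ of the line $bx/m$. A *down arm* is the mirror image of an up arm. Each exists with probability at least $4/5$. Condition on the lowest down arm being a given function $d$.

Once $d$ is pinned, any function below it is automatically pinned wherever it touches $d$. The conditioning therefore consists of lower bounds on the forces along $d$, and of an event involving only sites strictly below $d$. The other sites keep their law and remain independent. Those on $d$ are independently strong with probability at least $\alpha$.

A *plan* is an integer function $\psi$ on $[-Tm,Tm]$ inside the tube, together with columns $-Tm<p\le q<3m$, such that:

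- $q-p<r$;
- $\psi=d$ up to $p$, $\psi\ge d$ on $[p,q]$, and $\psi>d$ on $(q,3m]$;
- at each column of $[p,q]$, a strong site suffices to pin $\psi$.

The plan is *ready* if $\psi$ is pinned at all $q<x<Tm$. Readiness involves only sites unaffected by the conditioning. We may thus compute its probability in a completely fresh environment.

Suppose that this environment has an up arm $u$. The last column $x_0\le3m$ with $u\le d$ lies in $[-m,m]$. Let $\phi$ equal $d$ up to $x_0$ and $u$ afterwards, extended by constants. It is $K$-Lipschitz, since

$$d_{x_0+1}-d_{x_0}<u_{x_0+1}-d_{x_0}\le u_{x_0+1}-u_{x_0}.$$

On $[-Tm,Tm]$, it lies within $3b$ of $b|x|/m$. Rounding it at $x_0$ gives a ready plan. So a ready plan exists with conditional probability at least $4/5$.

Select a ready plan with the largest $q$, breaking ties in a fixed order. This selection uses only columns to the right of $q$. The at most $r$ sites of $\psi$ on $[p,q]$ lie on or above $d$. They are therefore all strong with conditional probability at least $\alpha^r$, and then $\psi$ is a segment. ∎

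**Lemma 4.** *There are $R$ and $\eta>0$, depending only on $K$ and $\alpha$, such that (4) implies $\mathbb P(V(N,w))>1-\delta_0$ for some $N,w\le KRn$.*

*Proof.* Choose $J$ with $(1-\alpha^r/4)^J<\delta_0$, and take $T=30J$ in Lemmas 2 and 3. Raise the tube by $j\lfloor10b\rfloor-\lfloor10Jb\rfloor$ for $0\le j<J$. These $J$ tubes are disjoint, so one of them contains a segment on $[-Tm,Tm]$ with probability greater than $1-\delta_0$. That segment is a valley with $N=Tm$ and $w=\lfloor16Jb\rfloor$. ∎

We now turn to the bounded disorder of Theorem 1. For $g_-\le f<g_+$, let $\kappa(f)$ be the least $k\ge0$ with $f+\gamma_k\ge g_+$. Put $K_0=\kappa(g_-)\ge1$.

By (1), almost surely, the slope of a segment can increase only between two values in $[-\kappa,\kappa]$. Slopes above $\kappa$ thus form an initial stretch, and slopes below $-\kappa$ form a final stretch. On both stretches the slope is nonincreasing. In particular, the periodic and helical strings of Theorem 1 are $K_0$-segments when pinned at a force $f\ge g_-$.

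Let $X_n$ be the largest $h_n$ among $K$-segments on $[0,n]$ with $h_0\le0$. Horizontal lines bound $-X_n$ by a geometric variable, so $\mathbb EX_n$ is finite and continuous in $f$. Chaining shows that it is subadditive, so

$$v_K(f)=\lim_n\mathbb EX_n/n=\inf_n\mathbb EX_n/n .$$

If $v_K(f)<0$, choose $n$ and $\Lambda$ with $\mathbb E\max(X_n,-\Lambda)<0$. Chain this bounded variable and apply Hoeffding's inequality. For some $c_f>0$ and all large $L$, in the plane and in a sample,

$$\mathbb P(X_L\ge-c_fL)\le e^{-c_fL}.\tag{5}$$

We define

$$f_c=\sup\{f\in[g_-,g_+):v_{K_0}(f)\ge0\}.$$

The set contains $g_-$, where every straight line is pinned. By (5) and a union bound over the $M$ starting heights, $\mathbb P(f_L\ge f)\to0$ for every $f>f_c$.

For $f>g_-$, the slope bounds $K_0$ and $\kappa=\kappa(f)$ are almost equivalent. Indicating the bound by a superscript, we have

$$\mu_n^{K_0}\le\mu_n^{\kappa}+C_f\sqrt n,\qquad v_{K_0}(f)\ge0\ \Rightarrow\ v_\kappa(f)\ge0.\tag{6}$$

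Indeed, a straight piece with $\ell$ interior sites is pinned with probability $\mathbb P(g\ge f)^\ell$, which decays exponentially. Each extreme stretch consists of at most $K_0$ straight pieces. Except with superpolynomially small probability, all such stretches in $[0,n]\times[-2K_0n,K_0n]$ are therefore shorter than $t=\lceil\sqrt n\rceil$.

Removing $t$ steps at each end then leaves a $\kappa$-segment and changes the rise by at most $2K_0t$. This proves the first claim in (6). If $v_\kappa<0$, the same trimming and (5) show that $X_n^{K_0}/n$ is below a negative constant with probability tending to one. Since $X_n^{K_0}\le K_0n$, the second claim follows.

For $f>g_-$ we have $v_0(f)<0$, because $\mathbb EX_2^0<0$. Hence (6) gives $f_c\le g_+-\sigma(1)$. By continuity of each $\mathbb EX_n$, we have $v_{K_0}(f_c)\ge0$. For the rest of the proof of Theorem 1, let $K=\kappa(f_c)$. Then

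$$K\ge1,\qquad v_K(f_c)\ge0,\qquad \alpha=\mathbb P(g\ge f_c+\gamma_{K-1})>0.$$

Our central observation is that

$$\mathbb P(V(N,w))\le1-\delta_0\quad\text{at }f=f_c,\text{ for all }N,w.\tag{7}$$

Otherwise, by continuity, Lemma 1 would apply at a slightly larger force, where $\mathbb P(f_L\ge f)\to0$. By Lemma 4, inequality (4) thus fails at $f_c$ for every $n$. Define $\varepsilon\in(0,1/2)$ by $R^{-\varepsilon}=1-\eta$. Iterating along $n=R^j$, and using that $\mu_n$ is nondecreasing, we obtain

$$\mu_n\le Cn^{1-\varepsilon}\quad\text{at }f=f_c.\tag{8}$$

In particular $f_c>g_-$, because $\mu_n=Kn$ at $f=g_-$.

To transfer (8) to the critical string of a sample, we need $f_L$ not to fall much below $f_c$. The next lemma adapts Durrett's argument for the strict monotonicity of edge speeds [12].

**Lemma 5.** *For $0<\delta<f_c-g_-$, we have $v_K(f_c-\delta)\ge c\delta$. At $f=f_c$, we have $\operatorname{Var}X_n\ge cn-C$.*

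*Proof.* Allow each column its own force, $f_c$ or $f_c-\delta$. The *state* of a segment at column $x$ is $(h_x,\Delta_{x-1})$. Put $\ell=2K^2+1$. We first show that, for $x>\ell$, the state $(X_x,K)$ is reached with probability at least $\alpha^{\ell^2}$.

Let $t=x-\ell$. With at least that probability, all sites $(i,y)$ with $t\le i<x$ and $0\le X_t+K(i-t)-y\le2K^2$ are strong. The top segment can then raise its slope by one per step until it equals $K$, without leaving this region. So the nonincreasing integer sequence $X_i-Ki$ drops by at most $2K^2$ in $\ell$ steps. At some step it does not drop, and the top is then reached with slope $K$. Continuing straight gives the state $(X_x,K)$.

On this event, put $y=X_x+K$. The state $(y,K)$ is reached at column $x+1$ if $g(x,X_x)$ is at least the local force. Otherwise all states at $x+1$ have height below $y$.

Let $\Phi(A)$ be the largest height at column $n$ reachable from a set $A$ of states at column $x+1$. Let $H_y$ be the set of all states of height $\le y$. We have $\Phi(A\cup B)=\max(\Phi(A),\Phi(B))$. Moreover, $(y,K)$ can make any step open to another state of height $y$. Thus, for $A\subset H_{y-1}$,

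$$\Phi(A\cup\{(y,K)\})-\Phi(A)\ge\Phi(H_y)-\Phi(H_{y-1}).$$

The right side has mean one, by translation invariance. So the conditional mean of $X_n$ increases by at least one as $g(x,X_x)$ passes the local force.

Lowering the force at one column $\ell<x<n$ therefore adds at least $c\delta$ to $\mathbb EX_n$. Summing over columns, and using $v_K(f_c)\ge0$, proves the first claim. For the second, reveal the columns in order. Each column $\ell<x<n$ contributes at least $\alpha^{\ell^2}\mathbb P(g<f_c)\mathbb P(g\ge f_c)$ to the martingale decomposition of the variance. ∎

*Proof of Theorem 1.* At force $f_c-\delta$, Lemma 5 gives $\mu_n\ge c\delta n$ for all $n$. Lemma 4 applies there with the same $R$ and $\eta$. If (4) fails for $n=1,R,\dots,R^{j-1}$, then $c\delta\le K(1-\eta)^j$. Hence (4) holds for some $n\le C\delta^{-1/\varepsilon}$. Taking $\delta=L^{-\varepsilon/5}$, Lemmas 4 and 1 give

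$$\mathbb P\big(f_L\ge f_c-L^{-\varepsilon/5}\big)\ge1-L^{-3}.\tag{9}$$

This completes the proof that $f_L\to f_c$.

Changing the force by $\delta$ changes the $K_0$-steps allowed at a given site with probability at most $C\delta$. The variable $Y_n^{K_0}$ depends on $O(n^2)$ sites and is at most $K_0n$. With (6) and (8), we get

$$\mu_n^{K_0}\le Cn^{1-\varepsilon}+Cn^3\delta\le C'n^{1-\varepsilon}\quad\text{at }f_c-\delta,\text{ for }n\le\delta^{-1/3}.\tag{10}$$

On the event in (9), every critical string is a $K_0$-segment at force $f_c-L^{-\varepsilon/5}$. For a distance $\ell\le L/2$, use chains with $n=\min(\ell,\lfloor L^{\varepsilon/15}\rfloor)$. Apply (3) with $t=7\log L$, and sum over starting sites, distances and both directions. Except with probability $L^{-3}$,

$$|h_{x+\ell}-h_x|\le C\big(\ell n^{-\varepsilon}+n^{1-\varepsilon}\log L\big).$$

Both upper bounds in (a) follow, with $\zeta_+=1-\varepsilon^2/15$. The bound on $W^2$ follows because $D\le K_0L$ always.

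For a tilt $s$, take $\delta=cs^{3/\varepsilon}$ and $n=\lfloor\delta^{-1/3}\rfloor$. If $c$ is small, (10) gives $\mu_n^{K_0}\le sn/40$. By (3) with $t=\sqrt L$, with probability tending to one no $K_0$-segment of the sample rises by $\lfloor sL\rfloor$ over $L$ columns at force $f_c-\delta$. This proves (b).

It remains to bound $D$ from below. We claim that, at $f_c$ and for large $w$, a $K_0$-segment crosses $[0,w^9]\times[0,w]$ lengthwise with probability at most $1/2$. Suppose not. In this box the extreme stretches have at most $w$ steps, so trimming leaves a $K$-segment. Stacking disjoint boxes gives

$$\mathbb P(X_n<-j(w+1))\le2^{-j}\qquad\text{for }n\le w^9-2w.$$

The negative part of $X_n$ thus has second moment at most $Cw^2$. Lemma 5 and (3) give $54\mu_n^2\ge cn-Cw^2$.

Fix $J$ with $2^{-J}<\delta_0/4$, and put $z=J(w+1)$. For a suitable $n$ of order $w^2$, we have $\mu_n\ge8z$. The Paley–Zygmund inequality then gives $\mathbb P(Y_n\ge4z)\ge1/216$. Consider the last visit of such a segment to a height $\le0$, which has at most $K(n+1)$ possible positions. It follows that, with probability at least $c/n$, a given site starts a $K$-segment that never goes below it and rises by $3z$ within $n$ steps.

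Join such a segment to an independent mirror image by a turn with slopes $-K,\dots,K$, through $2K+2$ strong sites. With probability at least $c/n^2$, a given window of $2n+2K+2$ columns then contains a *dip*: a segment with both ends at height $\ge2z$ and minimum in $[-2z,-z]$.

Let $N=\lfloor w^9/2\rfloor$. Each of $(-N,-1)$ and $(1,N)$ contains order $w^7$ disjoint windows, so each contains a dip with probability tending to one. Each of the bands $[z,2z)$ and $[-z,0)$ contains a segment on $[-N,N]$, except with probability $2^{-J}$. Keep the low segment between the bottoms of the two dips, and the high segment outside them. Together with the dips, these pieces have all endpoints covered except at $\pm N$. Their envelope realizes $V(N,z)$, which contradicts (7) and proves the claim.

Now take $w=\lfloor L^{\varepsilon/60}\rfloor$. Lowering the force by $L^{-\varepsilon/5}$ changes the crossing probability by $O(w^{10}L^{-\varepsilon/5})=o(1)$. A string with $D\le w$ crosses $\lfloor L/w^9\rfloor$ independent boxes in one of $M$ strips. At the lowered force, this has probability at most $M(3/4)^{\lfloor L/w^9\rfloor}$. With (9), this completes (a). ∎

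For Gaussian forces, arbitrarily steep slopes occur, and we must show that they are rare. From now on let $K=\lceil\log L\rceil$. Choose $f_0$ so negative that $\mathbb P(V(2,1))>1-\delta_0$ at $f_0$.

**Lemma 6.** *There is a constant $k_0$ such that the following holds at force $f_0$, except with probability smaller than any power of $1/L$. For all $k_0\le k\le K$ and $n\le L$, every $K$-segment of length $n$ starting in a given set of at most $L^4$ sites has at most $e^{-k}n+\log^2L$ slopes of modulus $\ge k$.*

*Proof.* Fix $k$, $n$ and the starting site. An *excursion* is a maximal run of slopes $\ge k$, or of slopes $\le-k$. Choose $0<\theta\le1$ with $e^\theta\,\mathbb P(g\ge f_0)<1$.

In a positive excursion, charge each step with constraint (1) at its left end. Repeating a slope costs a factor $\mathbb P(g\ge f_0)$. Increasing it to $j$ costs at most $\pi_j=\mathbb P(g\ge f_0+\gamma_{j-1})\le Ce^{-cj^2}$. Treat negative excursions by reflection. A site can be charged twice only when a positive excursion directly follows a negative one. We allow for this by replacing $\pi_j$ with $\sqrt{\pi_j}$.

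Give each step of an excursion an extra weight $e^\theta$. The nonincreasing sequences that follow an increase to $j$ have total weight at most $C^j$. All shapes of one excursion, of either sign, therefore have total weight at most

$$2\sum_{i\ge1}\Big(\sum_{j\ge k}C^j\sqrt{\pi_j}\Big)^i\le e^{-4k}$$

for $k\ge k_0$. An excursion at an end of the segment may lack its first charge, which costs a factor at most $C^K\le L^{C'}$.

Describe each portion between excursions only by its length $t$ and its rise, which has at most $2kt+1$ values. With $\lambda=\theta e^{-k}$, we have $\sum_t(2kt+1)e^{-\lambda t}\le Cke^{2k}$. For large $k_0$, the series over the number of excursions thus converges geometrically. The probability that the excursions have total length at least $\ell$ is at most $L^Ce^{\lambda n-\theta\ell}$. Take $\ell=e^{-k}n+\log^2L$ and use a union bound. ∎

*Proof of Theorem 2.* Let $f_*\ge f_0$ be the largest force at which $\mathbb P(V(N,w))\ge1-\delta_0$ for some $N,w\le L^{1/4}$. By continuity, none of these probabilities exceeds $1-\delta_0$ at $f_*$. By Lemma 1, $f_L\ge f_*$ with probability tending to one.

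With probability tending to one, all pinning forces in the sample are at most $\sqrt{7\log L}<f_0+\gamma_K$. Critical strings are then $K$-segments at force $f_*$. Summing Lemma 6 over $k$ gives $\sum_x\Delta_x^2\le CL$.

We also have $f_*\le C$. Indeed, there are at most $Me^{CL}$ periodic strings, up to vertical periods, that obey the bounds of Lemma 6. For $k_0\ge2$, each of them requires $g\ge f_*-2\sigma(k_0)$ at half of its sites or more. A union bound would exclude them all if $f_*$ were large.

Fix $a>0$ and work at $f_*$. Suppose that (4) holds with $\mu_n\ge an$ and $L^{1/10}\le n\le L^{1/5}$. We show that Lemma 3 remains valid for large $L$, with strong sites and $r$ defined through a constant $K_1=K_1(a)$ in place of $K$.

Let $d$ be the lowest down arm, and let $u$ be the segment of Lemma 2 in the fresh environment. Each translate $u+t$ with integer $0\le t\le b/2$ is an up arm in the translated environment. Call a step *tainted* if $d$ or $u$ has a slope of modulus above $K_1$ within distance $r$ of it.

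The last crossing of $d$ and $u+t$ occurs at the step $x\to x+1$ for at most $|d_{x+1}-d_x|+|u_{x+1}-u_x|$ values of $t$. By Lemma 6, with probability $1-o(1)$, the sum of these numbers over tainted steps in $[-m,m]$ is at most

$$CK_1^2e^{-K_1}m+C_a\log^4L.$$

Since $b\ge am$, this is below $b/8$ once $K_1$ is large in terms of $a$. For at least three quarters of the shifts, the crossing is thus untainted, and rounding with $K_1$ gives a ready plan. Averaging over $t$, the tube contains a segment with probability at least $(4/5-o(1))^2(3/4)\alpha^r\ge\alpha^r/4$.

Here $\alpha$ is bounded below in terms of $a$, because $f_*\le C$. Lemma 4 therefore holds in this range of $n$, with $R$ and $\eta$ depending only on $a$. Its conclusion contradicts the choice of $f_*$. Hence $\mu_{Rn}<(1-\eta)R\mu_n$ whenever $\mu_n\ge an$ and $L^{1/10}\le n\le L^{1/5}$.

Lemma 6 gives $\mu_n\le Cn$ at $n=\lceil L^{1/10}\rceil$. After a bounded number of multiplications by $R$, we thus reach $\mu_n\le an$. Chaining with (3) gives $D\le10aL$ with probability tending to one. Since $a$ is arbitrary, the theorem follows. ∎

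These proofs locate the role of anharmonicity. Stiffening keeps the slopes at a crossing under control, so that two arms can be joined at a cost independent of their length. The quartic power itself is not needed: in Theorem 1, any unbounded growth of the gaps suffices. The tilt dependence in (b) is the signature of anisotropic depinning identified by Tang, Kardar and Dhar [14], and associated with the KPZ term in [3,4]. A harmonic string cannot show it at integer tilts, since (1) is then invariant in law under $h_x\to h_x+x$.

Several questions remain open. Our $\zeta_+$ is very close to one and depends on the model, so we prove neither the value $0.63$ nor its universality. The lower bound in Theorem 1 concerns the range $D$, not $W$. For Gaussian forces we obtain no power law. We also do not treat the collective moves in a random potential simulated in [1], or manifolds of higher dimension.

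In conclusion, we have proved that any stiffening elastic energy, however weak its anharmonic part, gives the lattice string a roughness exponent strictly below one in bounded disorder. In Gaussian disorder, a quartic term keeps the mean square extension finite and makes the critical string asymptotically flat.
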